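\documentclass[10pt, twoside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{ques*}{Questions}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Diff{{\rm Diff}}
\def\Dbar{\overline{\rm Diff}}
\def\Hel{{\mathcal H}}
\def\id{{\rm id}}
\def\vol{{\rm vol}}
\def\dist{{\rm dist}}

\title[Helicity of strictly contact $C^0$-flows]{Helicity of flows preserving an arbitrary contact form and its continuity in the $C^0$-topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~M\"uller and P.~Spaeth computed the helicity of a vector field that preserves a regular contact form on a closed three-manifold, and extended it to uniform limits of isotopies whose Hamiltonians converge as well.
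We remove the regularity hypothesis, and for flows we also remove the hypothesis on the Hamiltonians.
For every contact form, the helicity of an exact strictly contact flow is continuous in the $C^0$-topology.
It extends to a continuous real function on all exact one-parameter subgroups of the $C^0$-closure of the group of strictly contact diffeomorphisms, and the extension is invariant under conjugation in that closure.
Fixed points are allowed.

The proof shows that each such subgroup has a unique Hamiltonian, which may be discontinuous, and whose jumps contribute to the helicity.
We also find the optimal rate of convergence at smooth flows, and show by examples that continuity fails if the contact form varies or the vector field depends on time.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Let $M$ be a closed and connected three-manifold with a volume form $\mu$.
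A vector field $X$ is \emph{exact} if $\iota_X \mu = d\beta$ for a one-form $\beta$, and its \emph{helicity} is then
	\[ \Hel (X) = \int_M \beta \wedge d\beta. \]
V.~I.~Arnold identified this number with the average asymptotic linking number of the orbits of $X$.
Since linking is a topological notion, he was led to ask the following.

\begin{ques*}{\cite{arnold}}
(i) Do two exact vector fields have the same helicity if their flows are conjugate by a homeomorphism that preserves volume and orientation?

(ii) Can the helicity be defined for flows of volume preserving homeomorphisms?
\end{ques*}

In general one cannot answer these questions by passing to a limit, because the helicity is not continuous under uniform convergence of flows \cite{gg}.
We show that this obstacle disappears for flows that also preserve a contact structure.

Let $\alpha$ be a contact form with Reeb vector field $R$, and let $\mu = \alpha \wedge d\alpha$.
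This is no restriction on $\mu$: a positive cooriented contact structure has exactly one contact form that induces a given volume form.
The vector fields preserving $\alpha$ are called \emph{strictly contact}.
They are the fields $X_H$ given by $\alpha (X_H) = H$ and $\iota_{X_H} d\alpha = - dH$, where $H$ is a smooth \emph{basic} function, i.e.\ one that is invariant under the Reeb flow.
We write $\Phi_H$ for the flow of $X_H$, $\Diff (M,\alpha)$ for the group of diffeomorphisms preserving $\alpha$, and $\Dbar (M,\alpha)$ for its closure in the homeomorphism group.

When $\alpha$ is \emph{regular}, meaning that $R$ generates a free circle action, M\"uller and Spaeth \cite[Theorem 1.1]{ms} proved that
\begin{equation} \label{eqn:ms}
	\Hel (X_H) = \left( 4 c (H)^2 - 3 c (H^2) \right) \cdot \vol (M),
\end{equation}
where $c$ denotes the mean value.
They also treated one non-regular form on the three-torus.
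From (\ref{eqn:ms}) they obtained an extension of the helicity to those uniform limits of strictly contact isotopies for which the Hamiltonians converge uniformly too, and its invariance under conjugation by $\Dbar (M,\alpha)$.

Our first result is a formula for all contact forms.
For basic functions $F$ and $K$, let $L (F,K)$ be the linking number, or relative helicity, of the divergence-free fields $F R$ and $K R$.
The precise definition is given in Section~\ref{sec:formula}.

\begin{theo} \label{thm:formula}
Let $\alpha$ be any contact form on $M$, and $H$ a smooth basic function.
Then $X_H$ is exact if and only if $H d\alpha$ is exact, and in that case
\begin{align*}
	\Hel (X_H) &= 4 L (H,H) - 3 \int_M H^2 \mu \\
	&= \int_M H^2 \mu - 8 \iint_{s < t} L \left( 1_{\{ H \le s \}}, 1_{\{ H > t \}} \right) ds \, dt.
\end{align*}
\end{theo}

Thus the helicity differs from $\| H \|_{L^2}^2$ by the linking of the Reeb flow below one level of $H$ with the Reeb flow above a higher level.
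The proof is a short computation.
The main work in this article is to dispense with the convergence of the Hamiltonians.

A \emph{strictly contact $C^0$-flow} is a continuous one-parameter subgroup $\Phi = \{ \phi^t \}$ of $\Dbar (M,\alpha)$.
Each map $\phi^t$ is approximated separately, and we do not assume that $\Phi$ is a limit of smooth flows or isotopies.
These flows form a complete metric space with the distance
	\[ d (\Phi,\Psi) = \max \{ \dist (\phi^t (x), \psi^t (x)) \mid x \in M, \ |t| \le 1 \}. \]
Although the definition makes no mention of a Hamiltonian, there always is one, provided its value at a point is allowed to be an interval.

\begin{theo} \label{thm:hamiltonian}
Let $\alpha$ be any contact form on $M$.
Each strictly contact $C^0$-flow $\Phi$ determines bounded basic Borel functions $H^- \le H^+$, invariant under $\Phi$, with the following properties.
\begin{enumerate}
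\item[(i)] If $\Phi = \Phi_K$ is smooth, then $H^- = H^+ = K$.
\item[(ii)] The pair $H^\pm$ determines $\Phi$.
For $\psi \in \Dbar (M,\alpha)$, the pair of $\psi \circ \Phi \circ \psi^{-1}$ is $H^\pm \circ \psi^{-1}$.
\item[(iii)] If $\Phi_i \to \Phi$ and $x_i \to x$, then
	\[ H^- (x) \le \liminf H_i^- (x_i) \le \limsup H_i^+ (x_i) \le H^+ (x). \]
\item[(iv)] For each continuous function $g$ on $M \times \R$, the number
	\[ \int_M \int_0^1 g \left( x, (1 - u) H^- (x) + u H^+ (x) \right) du \, \mu \]
depends continuously on $\Phi$.
\end{enumerate}
\end{theo}

\begin{dfn} \label{def:helicity}
We call $H = \frac{1}{2} (H^+ + H^-)$ the \emph{Hamiltonian} and $J = H^+ - H^-$ the \emph{jump} of $\Phi$.
The flow is \emph{exact} if the current $H d\alpha$ is exact, and its \emph{helicity} is then
\begin{equation} \label{eqn:helicity}
	\Hel (\Phi) = 4 L (H,H) - 3 \int_M H^2 \mu - \frac{1}{4} \int_M J^2 \mu.
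\end{equation}
\end{dfn}

For smooth flows these are the usual notions by Theorem~\ref{thm:formula}.
Exactness is automatic if $\alpha$ is regular or $H^2 (M;\R) = 0$.
Our main result is the following.

\begin{theo} \label{thm:main}
Let $\alpha$ be any contact form on $M$.
The exact flows form a closed subset of the space of strictly contact $C^0$-flows.
On this subset the helicity is continuous with respect to $d$, and invariant under conjugation by $\Dbar (M,\alpha)$.
\end{theo}

\begin{cor} \label{cor:cauchy}
If the flows of exact strictly contact vector fields $X_{H_i}$ are Cauchy with respect to $d$, then the numbers $\Hel (X_{H_i})$ converge, and their limit depends only on the limit flow.
\end{cor}

In \cite[Corollary 1.4]{ms} the form $\alpha$ is regular and the functions $H_i$ are assumed to be uniformly Cauchy.
If the limit flow is smooth, that assumption holds automatically, at a linear rate.

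\begin{theo} \label{thm:rate}
For every smooth basic function $K$ there are constants $C, \delta_0 > 0$ such that every strictly contact $C^0$-flow $\Phi$ with $d (\Phi,\Phi_K) \le \delta_0$ satisfies
	\[ \sup_M | H^\pm - K | \le C \, d (\Phi,\Phi_K). \]
If both flows are exact, then moreover $| \Hel (\Phi) - \Hel (X_K) | \le C \, d (\Phi,\Phi_K)$, and for $K = 0$ we have $| \Hel (\Phi) | \le C \, d (\Phi,\id)^2$.
\end{theo}

Constant Hamiltonians show that none of the three exponents can be increased.
The next result shows that jumps do occur, and that neither of the remaining hypotheses in Corollary~\ref{cor:cauchy}, a fixed contact form and autonomous vector fields, can be dropped.

\begin{theo} \label{thm:sharp}
Let $\alpha$ be the standard contact form on $S^3$.
\begin{enumerate}
\item[(i)] There is a uniform limit $\Phi$ of smooth strictly contact circle actions whose jump is positive on a set of positive volume.
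For no sequence $\Phi_{H_i} \to \Phi$ do the functions $H_i$ converge in $L^1$.
\item[(ii)] There are contact forms $\alpha_k$ with $\alpha_k \wedge d\alpha_k = \mu$, and vector fields of helicity $-1$ preserving $\alpha_k$, whose flows converge uniformly to the identity.
\item[(iii)] There are time-dependent vector fields of time-averaged helicity $\frac{1}{2}$ preserving $\alpha$, whose isotopies converge uniformly to the identity.
\end{enumerate}
\end{theo}

The closest work since \cite{ms} is that of O.~Edtmair and S.~Seyfaddini \cite{es}.
They answer Question (i) affirmatively for nowhere vanishing vector fields, and they extend the helicity to exact topological flows without fixed points whose orbits have measure zero.
Their extension takes values in the abelianization of the group of Hamiltonian homeomorphisms of the disk, and becomes a real number after a non-canonical choice.
No extension to their class of flows can be $C^0$-continuous.
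Theorem~\ref{thm:main} answers Question (ii) for a class that includes flows with fixed points, even open sets of them, by a number that is explicit, free of choices, and continuous.
It does not contain the results of \cite{es}; in particular, we do not prove that (\ref{eqn:helicity}) is invariant under volume preserving homeomorphisms outside $\Dbar (M,\alpha)$.
A continuity result of a related kind, for the Calabi invariant of graphical Hamiltonian diffeomorphisms, is due to M.~Usher \cite{usher}.

Our methods come from plane topology.
The Hamiltonian at $x$ is the speed at which the Reeb flow must be run backward to make the orbit of $x$ Legendrian.
This makes sense in the limit because Legendrian curves without short Reeb chords are $C^0$-rigid.
That rigidity, and an area argument for it in dimension three, appear in work of L.~Nakamura \cite{nakamura}; see also \cite{prasolov} for non-smooth Legendrian curves.

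Section~\ref{sec:formula} contains the proof of Theorem~\ref{thm:formula}, and carries the extension in \cite{ms} for time-dependent Hamiltonians over to all contact forms.
Legendrian arcs are the subject of Section~\ref{sec:arcs}.
The Hamiltonian is constructed in Section~\ref{sec:local} and its continuity properties are established in Section~\ref{sec:convergence}.
Theorems~\ref{thm:hamiltonian}, \ref{thm:main}, and \ref{thm:rate} are proved in Section~\ref{sec:global}, and the examples are given in Section~\ref{sec:hopf}.

\section{Helicity of strictly contact vector fields} \label{sec:formula}
Let $F \in L^2 (M)$ be basic.
Since $du \wedge d\alpha = du (R) \, \mu$ for every smooth function $u$, the current $F d\alpha$ is closed.
Fix a Riemannian metric for which $R$ is a unit normal to $\ker \alpha$ and $d\alpha$ is the area form of $\ker \alpha$.
Then $\alpha = * d\alpha$ is coexact.
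Let $P = d^* G$, where $G$ is the Green operator on two-forms.
The operator $P$ is compact on $L^2$, its values are coexact, and a closed two-form $\zeta$ differs from $d P \zeta$ by a harmonic form.
For basic $F, K \in L^2 (M)$ put
	\[ L (F,K) = \int_M P (F d\alpha) \wedge K d\alpha. \]

\begin{lemma} \label{lem:L}
(i) The form $L$ is bounded and symmetric, and $L (1,K) = \int_M K \mu$.

(ii) If $F d\alpha = d\beta$ with $\beta \in L^2$, then $L (F,F) = \int_M \beta \wedge d\beta$.
In that case $L (F,F)$ is independent of the metric and invariant under $\Diff (M,\alpha)$.

(iii) If $F_i \to F$ weakly in $L^2$, then $L (F_i,F_i) \to L (F,F)$.
If in addition all $F_i \, d\alpha$ are exact, so is $F d\alpha$.
\end{lemma}

\begin{proof}
The product of a coexact one-form and a harmonic two-form has integral zero.
Hence $L (F,K) = \int P (F d\alpha) \wedge d P (K d\alpha)$, which is symmetric by Stokes' theorem.
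Moreover $P (d\alpha) = \alpha$, and (i) follows.
In (ii), the form $\beta - P (F d\alpha)$ is closed, so it pairs to zero with the exact form $F d\alpha$.
Part (iii) holds because $P$ is compact and the harmonic part of $F d\alpha$ is weakly continuous in $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
As observed in \cite{ms},
	\[ \iota_{X_H} \mu = H d\alpha + \alpha \wedge dH = 2 H d\alpha - d (H \alpha). \]
This gives the criterion for exactness.
If $d\beta = H d\alpha$, then $2 \beta - H \alpha$ is a primitive of $\iota_{X_H} \mu$, and
\begin{align*}
	\Hel (X_H) &= 4 \int_M \beta \wedge d\beta - 4 \int_M H \alpha \wedge d\beta + \int_M H \alpha \wedge d (H \alpha) \\
	&= 4 L (H,H) - 3 \int_M H^2 \mu.
\end{align*}
Write the result as $\int H^2 \mu + 4 Q (H,H)$, where $Q (F,K) = L (F,K) - \int F K \mu$.
By Lemma~\ref{lem:L}, the form $Q$ is symmetric and $Q (1,\cdot) = 0$.
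Up to a constant, $H$ is the integral of the functions $1_{\{ H > t \}}$ over $\min H \le t \le \max H$.
Therefore
	\[ Q (H,H) = 2 \iint_{s < t} Q (1_{\{ H > s \}}, 1_{\{ H > t \}}) \, ds \, dt = - 2 \iint_{s < t} Q (1_{\{ H \le s \}}, 1_{\{ H > t \}}) \, ds \, dt. \]
The two functions in the last integrand have product zero, so $Q$ may be replaced by $L$ there.
\end{proof}

\begin{exa} \label{exa:regular}
Let $\alpha$ be regular, with quotient map $\pi$ to the surface of Reeb orbits.
For basic $F$, the form $(F - c (F)) d\alpha$ is the pull-back of a two-form of integral zero, and so equals $d \pi^* \gamma$ for a one-form $\gamma$.
Then $\pi^* \gamma + c (F) \alpha$ is a primitive of $F d\alpha$, and $\pi^* \gamma \wedge d\alpha = 0$.
Thus $L (F,F) = c (F)^2 \vol (M)$, and Theorem~\ref{thm:formula} reduces to (\ref{eqn:ms}).
\end{exa}

A \emph{continuous strictly contact isotopy} in the sense of \cite{bs, ms} is an isotopy of homeomorphisms that is the uniform limit of smooth strictly contact isotopies whose time-dependent Hamiltonians converge uniformly.
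For every contact form, the limit Hamiltonian $H_t$ is determined by the limit isotopy \cite{ms3}.

\begin{cor} \label{cor:isotopies}
For every contact form, the number
	\[ \int_0^1 \left( 4 L (H_t,H_t) - 3 \int_M H_t^2 \mu \right) dt \]
extends the time-averaged helicity to the continuous strictly contact isotopies for which all $H_t \, d\alpha$ are exact.
It is invariant under conjugation by $\Dbar (M,\alpha)$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:formula} and the uniqueness just quoted.
If $\psi_k \in \Diff (M,\alpha)$ converge to $\psi$, then conjugating the approximating isotopies by $\psi_k$ shows that the conjugate isotopy has Hamiltonian $H_t \circ \psi^{-1} = \lim H_t \circ \psi_k^{-1}$.
Now apply Lemma~\ref{lem:L}.
\end{proof}

This corollary is not used below.
If $\Phi_{H_i} \to \Phi$ and the autonomous functions $H_i$ converge uniformly, then it assigns the same number to $\Phi$ as Definition~\ref{def:helicity}, since both equal $\lim \Hel (X_{H_i})$.
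We do not compare the two for time-dependent approximations.

\section{Legendrian arcs} \label{sec:arcs}
In Sections~\ref{sec:arcs} to \ref{sec:convergence} we work in $\R^2 \times \R$ with the contact form
	\[ \alpha_0 = dz + \lambda, \qquad \lambda = \tfrac{1}{2} (x \, dy - y \, dx). \]
The area of a set $A \subset \R^2$ is denoted $|A|$, and $A$ is \emph{null} if $|A| = 0$.

\begin{dfn}
Let $V \subset \R^2$ be open.
A continuous map $(p,z) \mapsto (g (p), z + u (p))$ on $V \times \R$ with $g$ injective is \emph{admissible} if, over each relatively compact open subset of $V$, it is a uniform limit of smooth maps $(g_k (p), z + u_k (p))$ that preserve $\alpha_0$ and have $g_k$ injective.
\end{dfn}

The map $g$ is then an open embedding that preserves area and orientation.
Compositions of admissible maps are admissible, and translations of the plane lift to smooth admissible maps.

\begin{dfn}
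A continuous path $\gamma = (c,z) \colon [a,b] \to \R^2 \times \R$ with injective projection $c$ is a \emph{Legendrian arc} if it is a uniform limit of piecewise smooth paths that are tangent to $\ker \alpha_0$ and have injective projections.
\end{dfn}

The injectivity of the approximations is essential, as otherwise every path with injective projection would qualify.
The class of Legendrian arcs is closed under restriction, reversal, and admissible maps, including vertical translations.
A uniform limit of Legendrian arcs is a Legendrian arc if its projection is injective.

\begin{lemma} \label{lem:stokes}
Let $\gamma = (c,z) \colon [a,b] \to \R^2 \times \R$ be a concatenation of finitely many Legendrian arcs.

(i) If $c$ is injective, then $\gamma$ is a Legendrian arc.

(ii) If $c$ is a counterclockwise Jordan curve with interior $\Delta$, then
	\[ |\Delta| \le z (a) - z (b) \le |\overline \Delta|. \]
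\end{lemma}

\begin{proof}
(i) It suffices to treat two arcs, defined on $[a,m]$ and $[m,b]$.
Let $\gamma_k' = (c_k',z_k')$ and $\gamma_k'' = (c_k'',z_k'')$ be approximations as in the definition.
Let $D$ be a small closed disk centered at $c (m)$, let $s_k$ be the first time at which $c_k'$ is in $D$, and let $t_k$ be the last time at which $c_k''$ is in $D$.
There is $\epsilon > 0$, depending on $D$, such that $s_k \le m - \epsilon$ and $t_k \ge m + \epsilon$ for large $k$.
Since $c$ is injective, $c_k' ([a,s_k])$ and $c_k'' ([t_k,b])$ are then disjoint for large $k$.
Joining them by a chord of $D$ gives an injective piecewise smooth path.
Consider its lift tangent to $\ker \alpha_0$ that starts at $\gamma_k' (a)$.
It equals $\gamma_k'$ on $[a,s_k]$, and on $[t_k,b]$ it is the vertical translate of $\gamma_k''$ by
	\[ z_k' (s_k) - z_k'' (t_k) - \int_{\rm chord} \lambda. \]
Let the radius of $D$ tend to zero, with $k$ large enough for each radius.
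Then $s_k, t_k \to m$, the translation tends to zero, and the lifts converge uniformly to $\gamma$.

(ii) By (i) we may again assume there are two arcs.
Perform the same surgery at both points $c (m)$ and $c (a) = c (b)$.
It produces piecewise smooth Jordan curves $c_k \to c$ with $\int_{c_k} \lambda \to z (a) - z (b)$.
Off the image of $c$, the winding numbers of $c_k$ converge pointwise to that of $c$.
In particular $c_k$ is counterclockwise for large $k$, and its winding number takes only the values $0$ and $1$.
The integral of this winding number is $\int_{c_k} \lambda$, and the claim follows from bounded convergence.
\end{proof}

\begin{lemma} \label{lem:estimates}
(i) Let $D$ be a closed disk centered at the origin.
If the projection of a Legendrian arc $(c,z)$ lies in $D$ and has both end points on $\partial D$, then $| z (b) - z (a) | \le |D|$.

(ii) If $(c,z_1)$ and $(c,z_2)$ are Legendrian arcs with the same projection, then the values of $z_1 - z_2$ at $a$ and $b$ differ by at most $| c ([a,b]) |$.
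\end{lemma}

\begin{proof}
(i) Extend both ends radially to the boundary of a slightly larger concentric disk $D_1$, and close up counterclockwise along $\partial D_1$.
This is a counterclockwise Jordan curve in $D_1$.
The form $\lambda$ vanishes on the radial pieces, and its integral over the circular piece lies in $[0,|D_1|]$.
Lemma~\ref{lem:stokes} gives $| z (b) - z (a) | \le |D_1|$.

(ii) Choose small closed disks centered at $c (a)$ and $c (b)$, and restrict $c$ to the interval between its last time in the first disk and its first time in the second.
The ends of this subarc can be reached by radii that do not otherwise meet it.
Since the complement of an arc in the plane is connected, a polygonal arc closes the subarc up to a Jordan curve.
Apply Lemma~\ref{lem:stokes} to both lifts, and note that $|\overline \Delta| - |\Delta| \le | c ([a,b]) |$.
Then let the disks shrink.
\end{proof}

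\section{Hamiltonians of local flows} \label{sec:local}
\begin{dfn}
A \emph{local contact flow} over an open set $U \subset \R^2$ is a continuous local flow on $U \times \R$ of the form
	\[ \phi^t (p,z) = (f^t (p), z + \sigma_t (p)), \]
such that each $\phi^t$ is admissible on its domain.
\end{dfn}

Orbits are continued for as long as they remain in compact subsets of $U$.
Convergence $\phi_i \to \phi$ means uniform convergence of $(f_i,\sigma_i)$ on compact subsets of the domain of $(f,\sigma)$ in $\R \times U$.
The words \emph{orbit} and \emph{stationary} refer to the area preserving local flow $f$, and closed orbits are understood to be non-constant.

We use the flow box theorem for continuous local flows in the plane \cite{whitney, hajek}.
It states that a non-stationary point has an open neighborhood with topological coordinates $(s,t) \in (-1,1) \times (-3\tau,3\tau)$, centered at the point, in which the flow is translation in $t$.
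We take these coordinates positively oriented, so that $s$ increases to the right of the flow, and call the arcs $s = {\rm const}$ \emph{plaques}.
Area is invariant under translation in $t$, so it has the form $\nu \otimes dt$ for a locally finite measure $\nu$ of full support.
The atoms of $\nu$ correspond to the plaques of positive area.

\begin{lemma} \label{lem:injective}
Let $\phi_i \to \phi$ and $p_i \to p$.
If $t \mapsto f^t (p)$ is defined and injective on $[a,b]$, where $a < b$, then so is $t \mapsto f_i^t (p_i)$ for large $i$.
\end{lemma}

\begin{proof}
Otherwise $f_i^{t_i} (p_i) = f_i^{t_i'} (p_i)$ along a subsequence, with $a \le t_i < t_i' \le b$.
Injectivity of the limit forces $t_i' - t_i \to 0$.
But a uniform limit of periodic paths with periods tending to zero is constant.
\end{proof}

For a non-stationary point $p$, let $S (p)$ be the set of $h \in \R$ such that
\begin{equation} \label{eqn:lift}
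	t \mapsto (f^t (p), \sigma_t (p) - h t)
\end{equation}
is a Legendrian arc on some interval $[0,\epsilon]$ with $\epsilon > 0$.
Applying the maps $\phi^u$ and Lemma~\ref{lem:stokes}(i), we see that (\ref{eqn:lift}) is then a Legendrian arc on every compact interval on which the orbit is injective.
In particular, $S$ is constant along orbits.

\begin{lemma} \label{lem:compact}
Let $p$ be the center of a flow box.
Suppose the paths $(c_k,z_k)$ converge to $t \mapsto \phi^t (p,0)$ uniformly on $[-\tau,\tau]$, and $t \mapsto (c_k (t), z_k (t) - h_k t)$ are Legendrian arcs.
Then the numbers $h_k$ are bounded, and their limit points lie in $S (p)$.

The same conclusion holds for numbers $h_i \in S_i (p_i)$, where $\phi_i \to \phi$ and $p_i \to p$.
\end{lemma}

\begin{proof}
We may assume $p = 0$.
Let $D$ be a closed disk centered at $0$ that contains neither of the points $f^{\pm \tau} (0)$, and let $[a_k,b_k]$ be the maximal interval around $0$ that $c_k$ maps into $D$.
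Its length is bounded away from zero, and Lemma~\ref{lem:estimates}(i) gives
	\[ |h_k| (b_k - a_k) \le 2 \max |z_k| + |D| \]
for large $k$.
So the $h_k$ are bounded.
For a limit point $h$, the path (\ref{eqn:lift}) is a uniform limit of Legendrian arcs.
The last assertion is a special case by Lemma~\ref{lem:injective}.
\end{proof}

To see that $S (p)$ is not empty we use L.~E.~J.~Brouwer's construction of translation arcs.
We need his lemma that if $g$ is an orientation preserving homeomorphism of the plane without fixed points, and $D$ is an open topological disk with $g (D) \cap D = \emptyset$, then the disks $g^j (D)$, $j \in \Z$, are pairwise disjoint; see \cite[Proposition 1.3]{franks}.

\begin{lemma} \label{lem:existence}
The set $S (p)$ is nonempty for every non-stationary point $p$.
\end{lemma}

\begin{proof}
For small $\delta > 0$, let $D$ be the largest open round disk centered at $p$ that is disjoint from $f^\delta (D)$.
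Its radius is at most $| f^\delta (p) - p |$.
By maximality there is a point $q \in \overline D$ with $f^\delta (q) \in \overline D$, and by disjointness both points lie on $\partial D$.
In a flow box $f^\delta$ is a translation, so the disks $f^{j \delta} (D)$ with $| j \delta | \le 2 \tau$ are pairwise disjoint.
The distinct points $f^{j \delta} (q)$ lie on their boundaries, and hence in none of them.
The iterates of the chord from $q$ to $f^\delta (q)$ therefore form an injective path.

Let $e \colon [0,\delta] \to \R^2 \times \R$ be the lift of this chord that is tangent to $\ker \alpha_0$ and starts at $(q,0)$.
Define $h_\delta$ by $e (\delta) = (f^\delta (q), \sigma_\delta (q) - h_\delta \delta)$.
Then
	\[ \gamma_\delta (j \delta + u) = \phi^{j \delta} (e (u)) - (0, j h_\delta \delta), \qquad 0 \le u \le \delta, \]
defines a continuous path on $[-\tau,\tau]$, which is a Legendrian arc by Lemma~\ref{lem:stokes}(i).
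As $\delta \to 0$, the arc $e$ shrinks to $(p,0)$ and $h_\delta \delta \to 0$.
Consequently
	\[ \gamma_\delta (t) + (0, h_\delta t) = \phi^{j \delta} (e (u)) + (0, h_\delta u), \qquad t = j \delta + u, \]
converges uniformly to $\phi^t (p,0)$, and Lemma~\ref{lem:compact} applies.
\end{proof}

By Lemma~\ref{lem:compact} the set $S (p)$ is compact.
We define
	\[ H^- (p) = \min S (p), \qquad H^+ (p) = \max S (p). \]
At a stationary point $p$ the function $\sigma_t (p)$ is additive in $t$, and we put $H^\pm (p) = \sigma_1 (p)$.
Reversing time replaces $H^\pm$ by $- H^\mp$, and composing with the vertical flow of speed $v$ adds $v$ to $H^\pm$.

\begin{lemma} \label{lem:flux}
In a flow box, $H^+ (s') - H^- (s) = \nu ([s,s'])$ whenever $s \le s'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:estimates}(ii), we have $H^+ (s) - H^- (s) \le \nu (\{ s \})$.
If $s$ is not an atom, write $h (s)$ for the common value.

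Let $s < s'$ be non-atoms so close to a given parameter that the Euclidean segment between the points $(s,0)$ and $(s',0)$ lies in the part $|t| < \tau / 3$ of the box.
Choose a subsegment $e$ from a point $q$ of the plaque $s$ to a point $q'$ of the plaque $s'$, with interior strictly between these plaques.
Follow $e$, then the orbit of $q'$ for time $\tau$, then $f^\tau (e)$ backward, and finally the orbit of $q$ backward.
This is a null counterclockwise Jordan curve.
Its interior has area $\tau \nu ([s,s'])$, as one sees by cutting it along $t = \tau / 2$ and translating the upper part by $- \tau$.

Lift $e$ to a Legendrian arc, and let $w$ be the increment of $z$ along it.
Its image under $\phi^\tau$ is a Legendrian arc with increment $w + \sigma_\tau (q') - \sigma_\tau (q)$.
Lift the other two sides by (\ref{eqn:lift}).
The total increment around the curve is
	\[ w + \left( \sigma_\tau (q') - h (s') \tau \right) - \left( w + \sigma_\tau (q') - \sigma_\tau (q) \right) - \left( \sigma_\tau (q) - h (s) \tau \right) = - (h (s') - h (s)) \tau. \]
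Lemma~\ref{lem:stokes}(ii) gives $h (s') - h (s) = \nu ([s,s'])$.
By subdivision this holds for all non-atoms $s < s'$.

For arbitrary $s$, the one-sided limits $h (s-)$ and $h (s+)$ belong to $S (s)$ by Lemma~\ref{lem:compact}, and they differ by $\nu (\{ s \})$.
So they equal $H^- (s)$ and $H^+ (s)$, and the formula follows.
\end{proof}

Thus the jump of the Hamiltonian at an orbit is the area the orbit covers per unit time.
We call a closed orbit, and each of its points, \emph{fast} if its minimal period is less than $1$.

\begin{lemma} \label{lem:closed}
(i) A recurrent non-stationary point lies on a closed orbit.

(ii) If a closed orbit is counterclockwise, with minimal period $T$ and interior $\Delta$, then $|\Delta| \le H^\pm T - \sigma_T \le |\overline \Delta|$ on it.

(iii) The fast points form an open set.
Each of its components is an annulus fibered over an open interval by nested closed orbits $O_s$, whose minimal period $T (s)$ is continuous.
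Suppose they are counterclockwise, $s$ increases outward, and $a (s)$ is the area of the closed disk bounded by $O_s$.
Then $H^+ (s)$ and $a (s)$ are increasing and right-continuous, and $da = T \, dH^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flux}, distinct plaques of a flow box have disjoint intervals $[H^-,H^+]$.
So an orbit meets a flow box in at most one plaque, which proves (i).
Part (ii) is Lemma~\ref{lem:stokes}(ii) applied to (\ref{eqn:lift}).

Consider a flow box centered on a closed orbit of minimal period $T$.
Nearby points of the transversal $t = 0$ return to it at a time close to $T$, and they must return to themselves.
By Lemma~\ref{lem:injective} this continuous return time is their minimal period.
So the orbit has arbitrarily thin annular neighborhoods fibered by closed orbits.
The orbit space of a component of the fast set is therefore a connected Hausdorff one-manifold, oriented by the outward direction.
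It is not a circle, because the enclosed area increases strictly in that direction.
The outside of a counterclockwise orbit lies to its right, so Lemma~\ref{lem:flux} gives $dH^+ = \nu$, while $da = T \nu$ because area equals $\nu \otimes dt$.
\end{proof}

\section{Uniform convergence of local flows} \label{sec:convergence}
The $C^0$-discontinuity of the helicity in \cite{gg} comes from small disks that rotate rapidly.
The second step of the next proof shows that such disks cannot disturb the Hamiltonian when the vertical displacements $\sigma_t$ converge as well.

\begin{prop} \label{pro:semicontinuity}
If $\phi_i \to \phi$ and $p_i \to p$, then
	\[ H^- (p) \le \liminf H_i^- (p_i) \le \limsup H_i^+ (p_i) \le H^+ (p). \]
\end{prop}

\begin{proof}
For non-stationary $p$ this is Lemma~\ref{lem:compact}.
So let $p$ be stationary.
After a translation and composition with a vertical flow, we may assume $p = 0$ and $\sigma_t (0) = 0$.
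Fix $\epsilon > 0$.
We prove that $| H_i^\pm (p_i) | \le 2 \epsilon$ for large $i$.

Choose closed disks $D'' \subset D' \subset D \subset U$ centered at $0$ with $|D| \le \epsilon$, such that $\sigma_t$ is defined and $| \sigma_t | < \epsilon$ on $D$ for $|t| \le 2$, and
	\[ f^t (D'') \subset {\rm int} \, D', \qquad f^t (D') \subset {\rm int} \, D \qquad \text{for } |t| \le 1. \]
The same conditions hold for $\phi_i$ when $i$ is large.
Dividing into pieces of duration between $1$ and $2$, we see that the vertical displacement of $\phi_i$ along an orbit segment in $D$ of duration $T \ge 1$ satisfies
\begin{equation} \label{eqn:vertical}
	| \sigma_{i,T} | \le \epsilon T.
\end{equation}
By iteration, (\ref{eqn:vertical}) also holds for a closed orbit in $D$ of any period $T$.

\smallskip
\emph{Step 1. If $q \in D'$ is not fast for $\phi_i$, then $| H_i^\pm (q) | \le 2 \epsilon$.}

This is clear if $q$ is stationary.
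If its orbit leaves $D$ in both time directions, then the maximal segment in $D$ through $q$ is injective, ends on $\partial D$, and has duration $T \ge 1$.
Lemma~\ref{lem:estimates}(i) and (\ref{eqn:vertical}) give $| H_i^\pm (q) | T \le \epsilon T + |D| \le 2 \epsilon T$.
If the orbit is closed, lies in $D$, and has minimal period $T \ge 1$, the same bound follows from Lemma~\ref{lem:closed}(ii).

It remains to consider the set $E$ of points that are neither stationary nor periodic and have a half-orbit contained in $D$.
Apply Poincar\'e's recurrence theorem to the compact set of points whose forward orbit stays in $D$, and likewise for backward orbits.
By Lemma~\ref{lem:closed}(i), it shows that $E$ is null.
A point $q \in E \cap D'$ has a half-orbit in $E$, so $H_i^- (q) = H_i^+ (q)$ by Lemma~\ref{lem:flux}.
Choose $q_k \in D' \setminus E$ converging to $q$.
These points are eventually not fast by Lemma~\ref{lem:injective}, so they obey the bound, and $H_i^\pm (q_k) \to H_i^\pm (q)$ by Lemma~\ref{lem:compact}.

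\smallskip
\emph{Step 2. The case that $p_i$ is fast.}

Suppose $p_i$ is fast and violates the bound for infinitely many $i$.
Passing to a subsequence and reversing time if necessary, assume this is so for all $i$ and that the orbits of the $p_i$ are counterclockwise.
These orbits shrink to the origin.
Lemma~\ref{lem:closed}(ii) and (\ref{eqn:vertical}) give $H_i^- (p_i) \ge - \epsilon$, so we must have $H_i^+ (p_i) > 2 \epsilon$.

For fixed large $i$, let $O_s$, $0 \le s < 1$, be the orbits in the component of $p_i$ in the fast set of $\phi_i$, from the orbit $O_0$ of $p_i$ outward.
Then $H_i^+ (s) \ge H_i^+ (p_i) > 2 \epsilon$.
We claim that some $O_s$ meets $\partial D'$.
If not, the orbits stay in $D'$, and as $s \to 1$ they accumulate at a point $q \in D'$ on the boundary of the component.
This point is not fast.
It is not stationary either, since the $O_s$ have period less than $1$ and diameter at least that of $O_0$.
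Lemma~\ref{lem:compact} gives $H_i^+ (q) \ge H_i^+ (p_i) > 2 \epsilon$, contrary to Step 1.

Let $s_i$ be the first parameter for which $O_{s_i}$ contains a point $q_i \in \partial D'$.
This orbit avoids $D''$ by the choice of that disk, and it surrounds $p_i$, so it surrounds $D''$.
Hence $a (s_i) \ge |D''|$.
It also follows that no limit point of the $q_i$ is stationary for $\phi$, so the numbers $H_i^+ (q_i)$ are bounded by Lemma~\ref{lem:compact}.

On the other hand, if $0 < s \le s_i$ and $O_s$ is null, then Lemma~\ref{lem:closed}(ii) and (\ref{eqn:vertical}) give $a (s) \ge \epsilon T (s)$.
All but countably many $O_s$ are null and $T$ is continuous, so $a (s-) \ge \epsilon T (s)$ for all $0 < s \le s_i$.
By Lemma~\ref{lem:closed}(iii),
	\[ H_i^+ (q_i) - H_i^+ (p_i) = \int_{(0,s_i]} \frac{da (s)}{T (s)} \ge \epsilon \int_{(0,s_i]} \frac{da (s)}{a (s-)} \ge \epsilon \log \frac{a (s_i)}{a (0)} \ge \epsilon \log \frac{|D''|}{a (0)}. \]
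The area $a (0)$ enclosed by the orbit of $p_i$ tends to zero as $i \to \infty$.
Thus $H_i^+ (q_i) \to \infty$, a contradiction.
\end{proof}

Taking a constant sequence of flows, we see that $H^+$ is upper and $H^-$ is lower semicontinuous.
The proposition determines the limit of $H_i^\pm$ except on orbits of positive area.
We now show that on such an orbit the values become uniformly distributed in $[H^-,H^+]$.
Define a Young measure $\eta$ on $U \times \R$ by
	\[ \int g \, d\eta = \int_U \int_0^1 g \left( p, (1 - u) H^- (p) + u H^+ (p) \right) du \, dp. \]

\begin{prop} \label{pro:young}
If $\phi_i \to \phi$, then $\eta_i \to \eta$ weakly.
\end{prop}

\begin{proof}
In a flow box, Lemma~\ref{lem:flux} shows that the intervals $[H^- (s),H^+ (s)]$ partition an open interval $I$.
For $h \in I$, let $s (h)$ be the parameter whose interval contains $h$.
By the same lemma, over the box $\eta$ is the image of Lebesgue measure under the map $(h,t) \mapsto ((s (h),t),h)$.
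Partition the set $N$ of non-stationary points into countably many Borel subsets of flow boxes.
For Borel functions $g \ge 0$ we obtain the coarea formula
\begin{equation} \label{eqn:coarea}
	\int_{N \times \R} g \, d\eta = \int_\R \Big( \sum_O \int_O g (\cdot,h) \, dt \Big) dh,
\end{equation}
where the sum is over the non-constant orbits $O$ with $H^- (O) \le h \le H^+ (O)$.

By Proposition~\ref{pro:semicontinuity}, the functions $H_i^\pm$ are uniformly bounded on compact sets.
It therefore suffices to identify a weak limit $\eta'$ of a subsequence of $\eta_i$.
The measure $\eta'$ projects to area, and by the same proposition it is supported in $\{ (p,h) \mid H^- (p) \le h \le H^+ (p) \}$.
So $\eta' = \eta$ over the stationary set.

Let $B$ be the part $|t| < \tau$ of a flow box of $\phi$, and fix $h \in I$.
If $s_- < s (h) < s_+$, then $H^+ (s_-) < h < H^- (s_+)$.
For large $i$ we then have $H_i^+ < h$ at the point $(s_-,0)$ and $H_i^- > h$ at the point $(s_+,0)$.
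The sets $\{ H_i^+ < h \}$ and $\{ H_i^- > h \}$ are open and disjoint, so they do not cover the transversal between these two points.
Hence there are points $p_i \to (s (h),0)$ with $H_i^- (p_i) \le h \le H_i^+ (p_i)$.
Their orbits are eventually injective on $[-\tau,\tau]$, and converge uniformly to the plaque $s (h)$.

Let $g \ge 0$ be continuous with compact support in $B \times \R$.
In the formula (\ref{eqn:coarea}) for $\phi_i$, the lower limit of the integrand at $h \in I$ is thus at least $\int_{-\tau}^\tau g ((s (h),t),h) \, dt$.
Fatou's lemma gives $\int g \, d\eta' \ge \int g \, d\eta$.
So $\eta' \ge \eta$ over $B$, and equality holds because both measures project to area.
\end{proof}

\section{Strictly contact $C^0$-flows} \label{sec:global}
Let $\Phi$ be a strictly contact $C^0$-flow on $M$.
Choose a Darboux chart $U' \times (-\ell,\ell)$ in which $\alpha = \alpha_0$, and a disk $U$ with compact closure in $U'$.
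For small $|t|$, the map $\phi^t$ sends $\overline U \times \{ 0 \}$ into $U' \times (-\ell/2,\ell/2)$, and we write $\phi^t (p,0) = (f^t (p),\sigma_t (p))$.
Elements of $\Dbar (M,\alpha)$ commute with the Reeb flow, which is vertical translation.
So if $f^t (p) = f^t (q)$, then $\phi^t$ takes the same value at $(p, \sigma_t (q) - \sigma_t (p))$ and $(q,0)$, and $p = q$.
The same reasoning applies to strictly contact diffeomorphisms close to $\phi^t$.
Thus $(p,z) \mapsto (f^t (p), z + \sigma_t (p))$ is admissible.
Composing these maps for as long as orbits remain in $U$ defines a local contact flow, which depends continuously on $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:hamiltonian}]
Define $H^\pm (p,z) = H^\pm (p)$ in each such chart.
By the argument just given, a map $\psi \in \Dbar (M,\alpha)$ and its inverse are represented by admissible maps in Darboux charts centered at $x$ and $\psi (x)$, and so preserve short Legendrian arcs.
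For $\psi = \id$ this shows that the definition does not depend on the chart, and in general it gives the transformation law in (ii).
The functions $H^\pm$ are basic and $\Phi$-invariant by construction.
If $\Phi = \Phi_K$, then the planar orbits are null, and (\ref{eqn:lift}) with $h = K (p)$ is tangent to $\ker \alpha_0$.
This proves (i).
Part (iii) is Proposition~\ref{pro:semicontinuity}.
Since $M$ is compact, it implies that $H^\pm$ are bounded, uniformly along any convergent sequence of flows.
Part (iv) then follows from Proposition~\ref{pro:young} and a partition of unity.

Finally let $\Phi'$ be a second flow with the same functions $H^\pm$, and consider a flow box of $\Phi$.
The planar flow $f'$ preserves $H^\pm$, so near the center and for small times it moves points along plaques.
It also preserves $\nu \otimes dt$, so it acts by translations on $\nu$-almost every plaque, and by continuity on every plaque.
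Thus $f'^u (s,t) = (s, t + u v (s))$ with $v$ continuous.
Where $v \ne 0$, Lemma~\ref{lem:flux} for the two flows gives $v \nu = dH^+ = \nu$, so $v = 1$.
If $v$ vanished on an interval, then $\phi'^u (p,z) = (p, z + u H (p))$ over an open set.
Applying Lemma~\ref{lem:estimates}(ii) to the lift of a segment and its image would show that $H$ is locally constant there, contrary to Lemma~\ref{lem:flux}.
So $v = 1$ throughout.
By Lemma~\ref{lem:estimates}(ii), $\sigma_u' = \sigma_u$ on null plaques, and hence on all plaques.

By symmetry the flows agree for small times over every point that is non-stationary for either of them.
Over the other points both are vertical with speed $H$.
For each $x$ the set of times at which $\phi^t (x) = \phi'^t (x)$ is therefore open and closed, and $\Phi' = \Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cauchy}]
Let $\Phi_i \to \Phi$ with $\Phi_i$ exact.
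Theorem~\ref{thm:hamiltonian}(iv) with $g (x,h) = \chi (x) h$, for continuous $\chi$, shows that the uniformly bounded functions $H_i$ converge to $H$ weakly in $L^2$.
By Lemma~\ref{lem:L}(iii), the flow $\Phi$ is exact and $L (H_i,H_i) \to L (H,H)$.
The choice $g (x,h) = h^2$ gives
\begin{equation} \label{eqn:square}
	\int_M \left( H_i^2 + \tfrac{1}{12} J_i^2 \right) \mu \longrightarrow \int_M \left( H^2 + \tfrac{1}{12} J^2 \right) \mu.
\end{equation}
Together these prove $\Hel (\Phi_i) \to \Hel (\Phi)$, and in particular the corollary.

Conjugation by $\Diff (M,\alpha)$ preserves exactness and helicity by Theorem~\ref{thm:hamiltonian}(ii) and Lemma~\ref{lem:L}(ii).
If $\psi_k \in \Diff (M,\alpha)$ converge to a homeomorphism $\psi$, then $\psi_k \circ \Phi \circ \psi_k^{-1} \to \psi \circ \Phi \circ \psi^{-1}$.
Invariance under $\psi$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
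The estimates for the helicity follow from the first one, since (\ref{eqn:helicity}) is a bounded quadratic form in $(H,J)$.
We prove the first by rescaling.
If it fails, there are flows $\Phi_i \to \Phi_K$, points $x_i \to x$, and a choice of sign such that $\epsilon_i = | H_i^\pm (x_i) - K (x_i) |$ is positive and $d (\Phi_i,\Phi_K) = o (\epsilon_i)$.
By Theorem~\ref{thm:hamiltonian}(iii), $\epsilon_i \to 0$.

Pass to a chart at $x$, translate $x_i$ to the origin, and compose both flows with the vertical flow of speed $- K (x_i)$.
We arrive at the following situation, over a fixed disk and on a fixed time interval.
The functions $K_i$ are bounded in $C^\infty$ and vanish at $0$, the local contact flow $\phi_i$ is at distance $o (\epsilon_i)$ from the flow of $K_i$, and $| H_i^\pm (0) | = \epsilon_i$.

The numbers $r_i = \max (| dK_i (0) |, \sqrt{\epsilon_i})$ are bounded.
Conjugate by the dilation $(p,z) \mapsto (p / r_i, z / r_i^2)$.
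It multiplies $\alpha_0$ by a constant, so it preserves the classes of Legendrian arcs and of local contact flows, and it divides Hamiltonians by $r_i^2$.
We are in the same situation as before, with
	\[ K_i' (p) = r_i^{-2} K_i (r_i p), \qquad \epsilon_i' = \epsilon_i / r_i^2 \le 1. \]
Along a subsequence $K_i'$ converges smoothly, and the rescaled flows converge to the flow of the limit function.
By Proposition~\ref{pro:semicontinuity}, $\epsilon_i' \to 0$.
In particular $r_i \ne \sqrt{\epsilon_i}$, and so $| dK_i' (0) | = 1$, for large $i$.

On a fixed neighborhood of $0$ there are now area preserving coordinates centered at $0$, converging smoothly in $i$, in which $K_i' = - y$.
They lift to smoothly converging coordinates in which the contact form is $dz - y \, dx$, and the flow of $K_i'$ is translation in $x$.
Conjugate by $(x,y,z) \mapsto (x, y / \epsilon_i', z / \epsilon_i')$, which multiplies this form by a constant and commutes with the translation.
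The resulting local flows converge to the flow of $- y$, but satisfy $| H_i^\pm (0) | = 1$.
Since $dz - y \, dx$ is taken to $\alpha_0$ by a vertical shear, this contradicts Proposition~\ref{pro:semicontinuity}.
\end{proof}

\section{The Hopf bundle} \label{sec:hopf}
Let $S^3 \subset \C^2$ carry its standard contact form, normalized so that the Reeb orbits have period $1$ and the volume is $1$.
Away from the two coordinate circles, write the points of $S^3$ as
	\[ \left( \sqrt{a} \, e^{2 \pi i (z + \theta)}, \sqrt{1 - a} \, e^{2 \pi i z} \right), \qquad \theta, z \in \R / \Z, \quad 0 < a < 1. \]
Then $\alpha = dz + a \, d\theta$.
The function $a$ generates the circle action $\Theta$ that translates $\theta$.
Since $c (a) = \frac{1}{2}$ and $c (a^2) = \frac{1}{3}$, its helicity is zero.

Put $I = [\frac{1}{3},\frac{2}{3}]$.
By a \emph{rung} we mean an arc on which $\theta$ and $z$ are constant and $a$ ranges over $I$.
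We shrink all rungs simultaneously, following the method of R.~H.~Bing \cite{bing}, but by strictly contact diffeomorphisms.

\begin{lemma} \label{lem:shrink}
For every small $\delta > 0$ there is $\kappa \in \Diff (S^3,\alpha)$ that is supported in $\{ \dist (a,I) \le \delta \}$, changes $\theta$ and $z$ by at most $\delta$, and is such that $a \circ \kappa$ varies by at most $3 \delta$ on each rung.
\end{lemma}

\begin{proof}
For small $\delta' > 0$, choose a smooth function $B (\theta,a)$ with $\partial_a B > 0$ such that $B = a$ when $\dist (a,I) \ge \delta$, and
	\[ B (\theta,a) = \tfrac{1}{2} + \tfrac{1}{10} \sin (2 \pi \theta) + \delta' a \qquad \text{for } a \in I. \]
Let $V (y)$ be the area of $\{ B \le y \}$ in the annulus $\R / \Z \times (0,1)$.
It is a smooth function with positive derivative.
The part of $\{ y \le B \le y + \delta' \}$ with $a \in I$ has area tending to zero with $\delta'$, uniformly in $y$, and the remaining part has area at most $2 \delta + \delta'$.
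So for small $\delta'$ the function $b = V \circ B$ varies by at most $3 \delta$ on each rung.

Each level set of $b$ is a graph over the $\theta$-circle, and its mean height is the value of $b$.
It can thus be written $a = b + \partial_\theta W (\theta,b)$, where $W$ is smooth, periodic in $\theta$, and zero for $\dist (b,I) \ge \delta$.
Moreover $1 + \partial_b \partial_\theta W > 0$.
For a positive integer $m$ let $W_m (\theta,b) = W (m \theta,b) / m$, and define
	\[ \kappa (\theta, \, b + \partial_\theta W_m, \, z) = (\theta + \partial_b W_m, \, b, \, z + W_m - b \, \partial_b W_m). \]
This is a diffeomorphism because $1 + \partial_b \partial_\theta W_m > 0$.
It preserves $\alpha$, since
	\[ d (z + W_m - b \, \partial_b W_m) + b \, d (\theta + \partial_b W_m) = dz + (b + \partial_\theta W_m) \, d\theta. \]
The function $a \circ \kappa = V (B (m \theta,a))$ varies by at most $3 \delta$ on rungs, and the changes in $\theta$ and $z$ are $O (1 / m)$.
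Take $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Scale the metric so that $S^3$ has diameter $1$.
Let $\psi_0 = \id$ and $\psi_n = \psi_{n-1} \circ \kappa_n$, where $\kappa_n$ is given by Lemma~\ref{lem:shrink} for a number $\delta_n$ chosen inductively.
Put $\Phi_n = \psi_n \circ \Theta \circ \psi_n^{-1}$.
The image of a rung under $\kappa_n$ has diameter $O (\delta_n)$, so for small $\delta_n$ its image under $\psi_n$ has diameter at most $2^{-n}$.
For every $y$ and $t$, the points $\kappa_n \circ \Theta^t \circ \kappa_n^{-1} (y)$ and $\Theta^t (y)$ either coincide or lie within $O (\delta_n)$ of a common rung.
Applying $\psi_{n-1}$, and decreasing $\delta_n$ if necessary, we get $d (\Phi_n,\Phi_{n-1}) \le 2^{2-n}$.
So the $\Phi_n$ converge to a circle action $\Phi$.

The Hamiltonian $a \circ \psi_n^{-1}$ of $\Phi_n$ takes the values $\frac{1}{3}$ and $\frac{2}{3}$ at two points at distance at most $2^{-n}$.
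By Theorem~\ref{thm:hamiltonian}(iii), $J \ge \frac{1}{3}$ at some point.
By Lemma~\ref{lem:flux} the plaque below this point has positive area, so $J \ge \frac{1}{3}$ on a set of positive volume.
If $\Phi_{H_i} \to \Phi$ and the uniformly bounded functions $H_i$ converged in $L^1$, they would converge in $L^2$ to their weak limit $H$.
This contradicts (\ref{eqn:square}).

(ii) A Reeb orbit is unknotted, so it lies in the interior of a smooth ball of arbitrarily small volume.
By Moser's argument, a diffeomorphism $g_k$ preserving $\mu$ maps such a ball onto a round ball of radius at most $1 / k$.
Choose a basic function $H_k$ supported in the first ball with $c (H_k) = 0$ and $c (H_k^2) = \frac{1}{3}$.
The vector field $(g_k)_* X_{H_k}$ preserves $\alpha_k = (g_k)_* \alpha$, has helicity $-1$ by (\ref{eqn:ms}), and is supported in the round ball.

(iii) The isotopy of $\cos (2 \pi k t) R$ is the Reeb flow at time $\sin (2 \pi k t) / (2 \pi k)$, which tends uniformly to the identity.
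Its time-averaged helicity is $\int_0^1 \cos^2 (2 \pi k t) \, dt = \frac{1}{2}$.
\end{proof}

The circle action in (i) has helicity zero by Theorem~\ref{thm:main}.
By (\ref{eqn:helicity}) and Example~\ref{exa:regular}, substituting its Hamiltonian into (\ref{eqn:ms}) would give the positive number $\frac{1}{4} \int J^2 \mu$ instead.
The jump term is therefore needed even for the Hopf bundle.

\begin{thebibliography}{MS16}

\bibitem[Arn86]{arnold}
V.~I.~Arnold, \emph{The asymptotic Hopf invariant and its applications}, Selecta Math. Soviet. \textbf{5} (1986), 327--345.

\bibitem[BS08]{bs}
A.~Banyaga and P.~Spaeth, \emph{Uniqueness of contact Hamiltonians of topological strictly contact isotopies}, arXiv:0812.2461.

\bibitem[Bin52]{bing}
R.~H.~Bing, \emph{A homeomorphism between the $3$-sphere and the sum of two solid horned spheres}, Ann. of Math. \textbf{56} (1952), 354--362.

\bibitem[ES25]{es}
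O.~Edtmair and S.~Seyfaddini, \emph{A universal extension of helicity to topological flows}, arXiv:2508.10609.

\bibitem[Fra88]{franks}
J.~Franks, \emph{Generalizations of the Poincar\'e-Birkhoff theorem}, Ann. of Math. \textbf{128} (1988), 139--151.

\bibitem[GG97]{gg}
J.-M.~Gambaudo and \'E.~Ghys, \emph{Enlacements asymptotiques}, Topology \textbf{36} (1997), 1355--1379.

\bibitem[H\'aj68]{hajek}
O.~H\'ajek, \emph{Dynamical systems in the plane}, Academic Press, London, 1968.

\bibitem[MS13]{ms}
S.~M\"uller and P.~Spaeth, \emph{Helicity of vector fields preserving a regular contact form and topologically conjugate smooth dynamical systems}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1550--1583, arXiv:1106.1968.

\bibitem[MS16]{ms3}
S.~M\"uller and P.~Spaeth, \emph{Topological contact dynamics III: uniqueness of the topological Hamiltonian and $C^0$-rigidity of the geodesic flow}, J. Symplectic Geom. \textbf{14} (2016), 1--29.

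\bibitem[Nak20]{nakamura}
L.~Nakamura, \emph{$C^0$-limits of Legendrian submanifolds}, arXiv:2008.00924.

\bibitem[Pra24]{prasolov}
M.~Prasolov, \emph{Legendrian Lavrentiev links}, arXiv:2404.13473.

\bibitem[Ush16]{usher}
M.~Usher, \emph{Graphicality, $C^0$ convergence, and the Calabi homomorphism}, arXiv:1608.01303.

\bibitem[Whi33]{whitney}
H.~Whitney, \emph{Regular families of curves}, Ann. of Math. \textbf{34} (1933), 244--270.

\end{thebibliography}
\end{document}
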